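\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{hyps}{Hypotheses}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\def\R{{\mathbb R}}
\def\N{{\mathcal N}}
\def\x{{\mathbf x}}
\def\kk{{\mathbf k}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}

\title{Exact spreading and vanishing regimes for a monostable reaction-diffusion equation with variable forced speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a monostable reaction-diffusion equation whose favourable zone $\{x>X(t)\}$ recedes with time, when a weak Allee effect makes the minimal wave speed $c^*$ larger than the linear speed $c_0$. For $X(t)=ct$, Bouhours and Giletti found three speed ranges, in which all, some or none of the solutions spread. We let the speed vary and give necessary and sufficient conditions for each regime. In a cylinder, and for an arbitrary continuous nondecreasing $X$, spreading is possible if and only if $\int^\infty e^{\kappa(X(t)-c^*t)}dt$ converges, for an explicit $\kappa>c^*$. In $\R^N$ with $N\geq2$, and for non-oscillating $X$, a different integral test holds: the edge must lag behind $c^*t$ by more than $\frac{N}{c^*}\log t$. We also locate the exact limit of the hair-trigger effect, where a fourth regime appears. For constant speeds, we find the exact order of the gap between $c^*$ and the threshold speed of a population starting far from the edge.
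\end{abstract}

\section{Introduction}

This paper is concerned with the climate change model
\begin{equation}\label{pb}
\partial_tu-\Delta u=f(x-X(t),y,u),\quad t>0,\ (x,y)\in\R\times\omega,
\end{equation}
where $\omega\subseteq\R^{N-1}$, $N\geq1$, and $X:[0,+\infty)\to\R$ is continuous and nondecreasing. We want to know for which trajectories $X$ all, some or none of the solutions keep pace with the habitat.

\subsection{Motivation}

Here $u$ is the density of a population which declines behind the edge $x=X(t)$ and grows according to a monostable law $g$ far ahead of it. Most of the literature takes $X(t)=ct$. For KPP nonlinearities a single critical speed then separates persistence from extinction~\cite{BDNZ}. With an Allee effect the initial datum also matters; see~\cite{BN} for bounded habitats. For a receding half-space, Bouhours and Giletti~\cite{BG} (see also~\cite{BG2}) proved the following. Let $c_0=2\sqrt{g'(0)}$, and let $c^*\geq c_0$ be the minimal wave speed. All solutions spread if $c<c_0$, both spreading and vanishing occur if $c_0\leq c<c^*$, and all solutions vanish if $c\geq c^*$ \cite[Theorem 1.5]{BG}. Moreover, each datum has a threshold speed $c(u_0)\in[c_0,c^*]$ \cite[Theorem 1.6]{BG}.

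The speed of a climate shift need not be constant. Comparison with constant speeds does not determine the regime when $X(t)/t$ tends to $c_0$ or to $c^*$ from below. Nor does~\cite{BG} say how close $c(u_0)$ is to $c^*$. We answer both questions.

Near $c_0$, the answer involves the logarithmic delay of KPP fronts found by Bramson~\cite{Bramson} and G\"artner~\cite{Gartner}. Our argument there adapts the use of Dirichlet heat kernels in~\cite{HNRR}. The same delay was identified by Allwright~\cite{Allwright} as the critical boundary motion for a linear equation on a moving interval. Lam and Wu~\cite{LW} study KPP fronts in environments with a logarithmically corrected shift, and~\cite{BFHJW} deals with tipping in a non-uniformly moving habitat.

Our main contribution concerns $c^*$, where the fronts are pushed and linearisation at $u=0$ does not decide the outcome. We are not aware of an earlier exact criterion at this boundary.

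\subsection{Assumptions}

Either $\omega$ is a smooth bounded domain with the Neumann condition (this includes $N=1$), and we set $d=1$; or $\omega=\R^{N-1}$ with $N\geq2$, and we set $d=N$. The function $f(x,y,s)$ is measurable, vanishes at $s=0$, and is locally Lipschitz in $s\geq0$ uniformly in $(x,y)$.

\begin{hyps}\label{hyp}
\begin{itemize}
\item[$(1)$] The function $g\in C^{1,r}_{loc}(\R)$, $0<r<1$, is monostable: $g(0)=g(1)=0$, $g>0$ in $(0,1)$, $g<0$ in $(1,+\infty)$ and $g'(0)>0>g'(1)$. Moreover $c^*>c_0$.
\item[$(2)$] We have $f(x,y,s)\leq g(s)$, and there is $b_0>0$ such that $f(x,y,s)\leq-b_0s$ for $x\leq0$ and $s\in[0,2]$.
\item[$(3)$] We have $f(x,y,s)\geq g(s)-Ke^{-\beta x}s$ for $x\geq0$ and $s\in[0,1]$, where $K>0$ and
$$\beta>\kappa:=\frac{c^*+\sqrt{(c^*)^2-4g'(1)}}{2}.$$
\end{itemize}
\end{hyps}

The inequality $c^*>c_0$ says that the intermediate range of~\cite{BG} is not empty. Part $(2)$ follows, after a translation, from the hypotheses of~\cite{BG}; we do not need their monotonicity of $f$ in $x$. Part $(3)$ is an additional assumption, satisfied for instance by the two-patch model of~\cite{BG2}. Its exponent cannot be lowered in Theorem~\ref{th:cyl} (Remark~\ref{rk:beta}), and no rate is needed to recover the three constant speed ranges (Remark~\ref{rk:norate}).

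Unless stated otherwise, the initial datum $u_0$ is nonnegative, nontrivial, bounded and compactly supported. Solutions are locally in $W^{1,2}_p$, and differential inequalities hold almost everywhere.

\subsection{Main results}

We use the notions of~\cite{BG}, written in the frame of the edge.

\begin{Def}
For a solution $u$ of~\eqref{pb}:
\begin{itemize}
\item \textbf{spreading} means that $\displaystyle\lim_{A\to+\infty}\liminf_{t\to+\infty}\inf_{|y|\leq R}u(t,X(t)+A,y)=1$ for all large $R$;
\item \textbf{vanishing} means that $\|u(t,\cdot)\|_\infty\to0$ as $t\to+\infty$;
\item \textbf{grounding} means that $\displaystyle\liminf_{t\to+\infty}u(t,X(t)+x,y)>0$ for all $(x,y)$, while $\displaystyle\lim_{A\to+\infty}\limsup_{t\to+\infty}\sup_{|x-X(t)|\geq A}u=0$.
\end{itemize}
\end{Def}

In the setting of~\cite{BG}, spreading is equivalent to convergence to the maximal steady state, by Theorem~1.5 and Lemma~4.2 there.

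We call $X$ \emph{non-oscillating} if, for all $v,\gamma\in\R$, the function $X(t)-vt+\gamma\log t$ is monotone for large $t$. Every function built from $t$ by algebraic operations, exponentials and logarithms has this property. For such $X$ we may define
$$J_d(X)=\lim_{t\to+\infty}\big(\Gamma(t)-X(t)\big)\in[-\infty,+\infty],\qquad\Gamma(t)=c_0t-\frac{d+2}{c_0}\log t .$$
For any $X$, we set
$$I_1(X)=\int_0^\infty e^{\kappa(X(t)-c^*t)}\,dt,$$
and, when $d\geq2$,
$$I_d(X)=\int_1^\infty\vartheta(t)\Big[\log\Big(e+\frac1{\vartheta(t)}\Big)\Big]^{\frac{d-2}2}\frac{dt}t,\qquad\vartheta(t)=t^{d/2}e^{\frac{c^*}2(X(t)-c^*t)} .$$
Our first theorem classifies all non-oscillating trajectories.

\begin{Th}\label{th:regime}
Assume Hypotheses~\ref{hyp}, and let $X$ be non-oscillating. Exactly one of the following cases occurs.
\begin{enumerate}[$(i)$]
\item If $J_d(X)=+\infty$, then every solution spreads.
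\item If $J_d(X)$ is finite, then no solution vanishes. For every $u_0$, the datum $u_0(x-L,y)$ spreads for large $L$, and $\eps u_0$ is grounded for all small $\eps>0$.
\item If $J_d(X)=-\infty$ and $I_d(X)<+\infty$, then for every $u_0$, the datum $u_0(x-L,y)$ spreads for large $L$, and $\eps u_0$ vanishes for all small $\eps>0$.
\item If $I_d(X)=+\infty$, then every solution vanishes.
\end{enumerate}
\end{Th}

For $X(t)=ct$, cases $(i)$, $(iii)$ and $(iv)$ are the three ranges of~\cite{BG}. Case $(ii)$ never occurs at constant speed. Grounding is then a stable outcome, so the sharp threshold of \cite[Theorem 1.7]{BG} does not extend to all variable speeds.

To illustrate the integral tests, let
$$\kappa_1=\kappa,\qquad\kappa_d=c^*/d\quad(d\geq2).$$
If $X(t)=c^*t-\gamma\log t$ for large $t$, survival is possible exactly when $\gamma>1/\kappa_d$. In a homogeneous medium, a pushed front lags behind $c^*t$ by only $\frac{d-1}{c^*}\log t$ (compare~\cite{Uchiyama}). A species may therefore be doomed although its unperturbed front would get infinitely far ahead of the edge. If $d\geq2$ and $X(t)=c^*t-\frac d{c^*}\log t-\gamma\log\log t$, the condition is $\gamma>2/c^*$.

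In a cylinder, the test requires no regularity of the trajectory.

\begin{Th}\label{th:cyl}
Assume Hypotheses~\ref{hyp} and $d=1$, and let $X$ be any continuous nondecreasing function. Then some solution spreads if and only if $I_1(X)<+\infty$.
\end{Th}

Our last result returns to constant speeds.

\begin{Th}\label{th:speed}
Assume Hypotheses~\ref{hyp} and $X(t)=ct$. For every $u_0$ there is $C>1$ such that, for all large $L$, the solution with datum $u_0(x-L,y)$ spreads if $0\leq c\leq c^*-Ce^{-\kappa_dL}$, and vanishes if $c\geq c^*-C^{-1}e^{-\kappa_dL}$.
\end{Th}

Thus the gap between $c^*$ and the threshold speed of \cite[Theorem 1.6]{BG} is of exact order $e^{-\kappa L}$ in a cylinder and $e^{-c^*L/N}$ in $\R^N$. Since $\kappa>c^*$, a head start protects a population much better in a corridor than in open space.

We do not treat the case $c^*=c_0$. In $\R^N$, we do not obtain a necessary and sufficient condition for oscillating trajectories.

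\bigskip
\noindent\textbf{\underline{Organisation of the paper}}
\bigskip

Section~\ref{sec:prelim} gives criteria for spreading and vanishing, and a family of front-like barriers. Section~\ref{sec:lin} deals with the linear speed. The integral tests are proved in Section~\ref{sec:cyl} for cylinders and in Section~\ref{sec:whole} for the whole space. Together these three sections prove Theorems~\ref{th:regime} and~\ref{th:cyl}. Theorem~\ref{th:speed} is proved in Section~\ref{sec:speed}. Appendix~\ref{A} contains a linear estimate.

\section{Criteria and barriers}\label{sec:prelim}

We write $a=g'(0)$, $b=-g'(1)$, $\lambda=c^*/2$ and $\mu=\kappa-c^*>0$, so that $\kappa^2-c^*\kappa=\mu^2+c^*\mu=b$. The positive constants $C$ and $k$ may change from line to line, and $\asymp$ means comparability up to such constants. We extend $f$ by $f=g$ for $s<0$.

If $d\geq2$ we put $\x=(x,y)$. If $d=1$ we put $\x=x$ and drop $y$ from all formulas; our barriers then satisfy the Neumann condition automatically. Balls are taken in the variable $\x$.

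Comparison with the equation $u'=g(u)$ gives $\limsup_{t\to+\infty}\|u(t)\|_\infty\leq1$. Comparison with the heat equation gives
\begin{equation}\label{gauss}
k_t\,e^{-|\x|^2/(3t)}\leq u(t,\x)\leq Ce^{Ct-|\x|^2/(8t)},\qquad t\geq1,
\end{equation}
with $k_t>0$. All these bounds are uniform in $X$.

\subsection{Sufficient conditions for spreading and vanishing}

\begin{Lemma}\label{feed}
Let $\eps,\delta\in(0,1)$ and $c'\in(0,c^*)$. There is $T_0$ such that, for each $T\geq T_0$, there is $L$ with the following property. If $s\in[T_0,T]$, $u(t,\cdot)\geq\eps$ in $B_1(\x_0)$ and $x_0\geq X(t+s)+L$, then $u(t+s,\cdot)\geq1-\delta$ in $B_{c's}(\x_0)$.
\end{Lemma}

\begin{proof}
By~\cite{AW}, the solution of $v_t=\Delta v+g(v)$ with datum $\eps\one_{B_1}$ satisfies $v(s,\cdot)\geq1-\delta/2$ in $B_{c's}$ for all large $s$. Let $v_L$ solve $v_t=\Delta v+g(v)-Ke^{-\beta L/2}v$ in $B_{L/2}$, with the same datum and the Dirichlet condition. After translation, $v_L$ lies below $u$. It converges to $v$ locally uniformly as $L\to+\infty$.
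\end{proof}

\begin{Lemma}\label{crit}
Let $\bar x$ be Lipschitz on $[t_0,+\infty)$, with $\bar x(t)-X(t)\to+\infty$. If $u(t,\cdot)\geq\eps>0$ in $B_1(\bar x(t),0)$ for all $t\geq t_0$, then $u$ spreads.
\end{Lemma}

\begin{proof}
Let $R>0$ and $\delta\leq1/2$; we may assume $\eps\leq1/2$. Apply Lemma~\ref{feed} with $c'=\lambda$, $c'T_0>R+1$ and $T=2T_0$. Let $A\geq L$ satisfy $X(0)+A\geq\bar x(t_0)$. For large $t$, the point $x_0=X(t)+A$ equals $\bar x(s)$ for some $s\leq t-T_0$. Cut $[s,t]$ into intervals with lengths in $[T_0,2T_0]$, and apply the lemma on each of them with centre $(x_0,0)$. We get $u(t,x_0,y)\geq1-\delta$ for $|y|\leq R$.
\end{proof}

\begin{Lemma}\label{van}
Let $c_1=(c_0+c^*)/2$. There is $\eps_1>0$ such that $u$ vanishes whenever $X(t)-c_1t$ is nondecreasing for $t\geq t_1$ and
$u(t_1,\cdot)\leq\min\{2,\eps_1e^{-\lambda(x-X(t_1))}\}$.
\end{Lemma}

\begin{proof}
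Let $\zeta=x-X(t_1)-c_1(t-t_1)$. For small $k$ and $\eps$, the function $e^{-k(t-t_1)}\min\{2,\eps e^{-\sqrt a\zeta}\}$ is a supersolution. For $\zeta\geq0$ this follows from $c_1\sqrt a-a>a$, and for $\zeta\leq0$ from $f\leq-b_0s$. Since $\lambda>\sqrt a$, it lies above $u(t_1,\cdot)$ when $\eps_1$ is small.
\end{proof}

\begin{Rk}\label{rk:norate}
None of our supersolutions uses Hypothesis $(3)$. Lemmas~\ref{feed} and~\ref{crit} only need $(g-f)/s\to0$ uniformly as $x\to+\infty$, which holds in~\cite{BG}. If $\limsup X(t)/t<c^*$, iterating Lemma~\ref{feed} already shows that far translates spread. If $\limsup X(t)/t<c_0$, Lemma~\ref{crit} and the small compactly supported subsolution of \cite[Section 3.1]{BG} show that all data spread. So for constant speeds, Theorem~\ref{th:regime} needs no rate of convergence.
\end{Rk}

\subsection{Slightly curved fronts}

Let $z=x-c^*t$ and $h(t)=c^*t-X(t)$, so that the edge is at $z=-h(t)$. In this frame we write
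$$\N v=\partial_tv-\Delta v-c^*\partial_zv-g(v).$$
Let $\phi$ be the minimal wave: $\phi''+c^*\phi'+g(\phi)=0$, $\phi'<0$, $\phi(-\infty)=1$, $\phi(+\infty)=0$. As $z\to-\infty$, the functions $1-\phi$, $\phi'$, $\phi''$ are $O(e^{\mu z})$. Because $c^*>c_0$, the functions $\phi,\phi',\phi''$ are $O(e^{-\lambda_+z})$ as $z\to+\infty$, where $\lambda_+=\lambda+\sqrt{\lambda^2-a}>\lambda$; see~\cite{AW,Rothe}. Fix a smooth, positive, nonincreasing $\psi$, equal to $1$ for $z\leq0$ and to $e^{-\lambda z}$ for $z\geq1$.

The next lemma combines the barriers of Fife--McLeod~\cite{FM} and Rothe~\cite{Rothe} with the normalisation used for curved fronts in~\cite{NT,MN}. For a derivative $\partial^\kk$ in $(t,y)$, the order $|\kk|$ counts $\partial_t$ twice.

\begin{Lemma}\label{FM}
There are $\sigma,\eps_0>0$ and $K_1\geq1$ with the following property. Given $\xi(t,y)$, $\chi(t)$ and $q(t,y)>0$, set
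$$Z=z-\xi-\chi,\quad\alpha=(1+|\nabla\xi|^2)^{-1/2},\quad U^\pm=\phi(\alpha Z)\pm q\psi(Z),\quad S=\xi_t-\Delta\xi-\lambda|\nabla\xi|^2.$$
Suppose that at a point $(t,y)$, for some $\eps\in[0,\eps_0]$,
$$|\partial^\kk\xi|\leq\eps^{|\kk|}\ \ (1\leq|\kk|\leq3),\qquad|\chi'|\leq\eps_0,\qquad K_1\eps^4\leq q\leq\eps_0,\qquad|\nabla q|+|\Delta q|\leq\eps_0q.$$
Then, for all $z$,
\begin{equation}\label{eq:FM}
\pm\N U^\pm\geq\big(\pm(S+\alpha\chi')-K_1q\big)|\phi'(\alpha Z)|+(q_t+2\sigma q)\psi(Z).
\end{equation}
\end{Lemma}

\begin{proof}
We have $1-\alpha=\frac12|\nabla\xi|^2+O(\eps^4)$, $\nabla\alpha=O(\eps^3)$ and $\alpha_t,\Delta\alpha=O(\eps^4)$. Thus $\zeta=\alpha Z$ satisfies
$$|\nabla_{z,y}\zeta|^2=1+O(\eps^4(1+Z^2)),\qquad\zeta_t-\Delta\zeta+c^*(1-\alpha)=-S-\alpha\chi'+O(\eps^4(1+|Z|)).$$
For small $\eps_0$ we have $\alpha\geq1/2$, and $\alpha\lambda_+-\lambda$ is bounded away from $0$. Using the equation of $\phi$,
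$$\N\phi(\zeta)=\phi'(\zeta)\big(\zeta_t-\Delta\zeta+c^*(1-\alpha)\big)-\phi''(\zeta)\big(|\nabla_{z,y}\zeta|^2-1\big)=(S+\alpha\chi')|\phi'(\zeta)|+O(\eps^4\psi(Z)).$$
Next, for some $\bar s$ between $\phi(\zeta)$ and $U^\pm$,
$$\pm\big(\N U^\pm-\N\phi(\zeta)\big)=q_t\psi+q\big[-\psi''-c^*\psi'-g'(\bar s)\psi\big]+O(\eps_0q\psi).$$
Let $4\sigma=\min\{b,\lambda^2-a\}$. If $\eps_0$ is small, the bracket is at least $3\sigma\psi$ outside a fixed bounded interval of $Z$. On that interval it is bounded, and $|\phi'(\zeta)|$ is bounded from below. Taking $\eps_0$ small and $K_1$ large gives~\eqref{eq:FM}.
\end{proof}

Let $C_g$ be the H\"older constant of $g'$ on $[-1,2]$. We decrease $\eps_0$ so that $\eps_0\leq1/8$, $C_g\eps_0^r\leq\sigma$ and
\begin{equation}\label{loss}
g(s)-f(x,y,s)\geq b_0s/2\qquad\text{for }x\leq0,\ 0\leq s\leq1+\eps_0.
\end{equation}
Set $q_0=\eps_0/(4K_1)$, and let $T_1\geq1$ be a time after which $u\leq1+q_0/2$. We shall use that
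\begin{equation}\label{sandwich}
U^+\leq Ce^{-\lambda Z},\qquad\text{and}\qquad U^+\geq\min\{1+q_0/2,\,ke^{-\lambda Z}\}\ \text{ if }q\geq q_0.
\end{equation}

\section{Large time behaviour near the linear speed}\label{sec:lin}

In this section we prove the statements of Theorem~\ref{th:regime} which involve $J_d$. The next proposition does not require $X$ to be non-oscillating.

\begin{Prop}\label{lin}
\begin{enumerate}[$(a)$]
\item If $X-\Gamma$ is bounded from above on $[1,+\infty)$, then for every solution there are $k>0$ and a Lipschitz function $\bar x=\Gamma+O(1)$ such that $u(t,\cdot)\geq k$ in $B_1(\bar x(t),0)$ for large $t$.
\item If $X-\Gamma$ is bounded from below on $[1,+\infty)$, then the solution starting from a small enough multiple of $u_0$ satisfies $u\leq\min\{1,C(1+|x-\Gamma(t)|)e^{-\sqrt a(x-\Gamma(t))}\}$ for $t\geq1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\zeta=x-\Gamma(t)$ and
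$$\Psi=t^{-1-d/2}e^{at-|\x|^2/(4t)}=e^{-\sqrt a\zeta}\,e^{-((x-c_0t)^2+|y|^2)/(4t)}.$$
Put $m_\pm(t)=\exp(\mp8t^{-1/8})$ and $v_\pm=\eps m_\pm(t)\varphi_\pm(\zeta)\Psi$. A direct computation gives
\begin{equation}\label{dipole}
(\partial_t-\Delta-a)v_\pm=\eps m_\pm\Psi\Big[\pm t^{-9/8}\varphi_\pm-\varphi_\pm''+\frac{\zeta\varphi_\pm'-\varphi_\pm}t-\frac{d+2}{c_0}\,\frac{\log t-1}t\,\varphi_\pm'\Big].
\end{equation}
Take $\varphi_\pm=\zeta\pm\sqrt\zeta$ for $\zeta\geq1$. Then $\pm$ the bracket is at least
$$\tfrac12\zeta t^{-9/8}+\tfrac14\zeta^{-3/2}-C\sqrt\zeta\,t^{-1}\log t\geq\tfrac18\zeta^{-3/2}$$
for $t\geq t_0$ large, because $\zeta t^{-9/8}+\zeta^{-3/2}\geq\sqrt\zeta\,t^{-9/10}$. Moreover $|g(v_\pm)-av_\pm|\leq Cv_\pm^{1+r}$, and $Cv_\pm^r\varphi_\pm\leq\frac1{16}\zeta^{-3/2}$ for small $\eps$. Therefore
$$\pm\big(\partial_tv_\pm-\Delta v_\pm-g(v_\pm)\big)\geq\tfrac1{16}\eps m_\pm\Psi\zeta^{-3/2}\qquad\text{for }\zeta\geq1,\ t\geq t_0.$$

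$(a)$ The function $u(t+t_0,x+L,y)$ has its edge in $\{\zeta\leq C-L\}$. For large $L$ we have $Ke^{-\beta(\zeta+L-C)}\varphi_-\leq\frac1{16}\zeta^{-3/2}$, so $v_-$ is a subsolution of its equation in $\{\zeta>1\}$. It vanishes at $\zeta=1$. By~\eqref{gauss} at time $2t_0$, the two functions are ordered at $t=t_0$ if $\eps$ is small. Finally, $v_-$ is bounded from below for $2\leq\zeta\leq4$ and $|y|\leq1$.

$(b)$ Take $\zeta_1$ large, and interpolate smoothly on $[\zeta_1/2,\zeta_1]$ so that $\varphi_+$ equals $\zeta_1$ for $\zeta\leq\zeta_1/2$, is unchanged for $\zeta\geq\zeta_1$, and satisfies $|\varphi_+''|\leq a\varphi_+/2$. By~\eqref{dipole}, $(\partial_t-\Delta)v_+\geq0$ for $\zeta\leq\zeta_1$, after increasing $t_0$. For large $L$, the function $u(t-t_0,x-L,y)$ has its edge in $\{\zeta\geq\zeta_1\}$. Hence $\min\{1,v_+\}$ is a supersolution of its equation. It is positive and continuous, so it dominates small data at $t=t_0$.
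\end{proof}

If $J_d=+\infty$, part $(a)$ and Lemma~\ref{crit} show that all solutions spread.

If $J_d$ is finite, part $(a)$ and the heat kernel lower bound over a unit time give $\liminf_t u(t,X(t)+x,y)>0$ for every solution. For small data, part $(b)$ gives uniform decay to the right of the edge. In $\{x\leq\Gamma(t)-C\}$, for large $C$ and small $k$, they lie below the supersolution $e^{k(x-\Gamma(t)+C)}+e^{-b_0(t-1)}$ of $u_t=\Delta u-b_0u$. They are therefore grounded.

If $J_d=-\infty$, part $(b)$ gives $\sup_{x\geq X(t)}u\to0$ for small data. Since $u_t\leq\Delta u-b_0u$ elsewhere, they vanish.

Note that $I_d<+\infty$ whenever $J_d>-\infty$. To finish the proof of Theorem~\ref{th:regime}, it remains to show that far translates spread if $I_d<+\infty$, and that all solutions vanish if $I_d=+\infty$. Translating the datum by $L$ amounts to replacing $X$ by $X-L$.

\section{The integral test in a cylinder}\label{sec:cyl}

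Behind a planar front, the edge creates a deficit $1-u$ which decays like $e^{-\kappa z}$ and slows the front down. We describe this deficit by the linear equation of Lemma~\ref{green}, which needs no regularity of $X$.

We use Lemma~\ref{FM} with $\xi=0$, $0<q(t)\leq\eps_0$, $|\chi'|\leq\eps_0$ and $|\chi|\leq A_0$. Choose $D\geq A_0+1$ so large that
$$\phi(Z)\geq7/8\quad\text{and}\quad|g'(\phi(Z))+b|\leq e^{r\mu z/2}\leq b/2\qquad\text{for }z\leq-D.$$
Let $V^\pm=b\pm e^{r\mu z/2}$ for $z\leq-D$, and $V^\pm=1+\max_{[-1,2]}|g'|$ for $z>-D$. Given $0\leq F\leq1$ supported in $\{z\leq-D-1\}$, let $w\in[0,2/b]$ solve
$$w_t=w_{zz}+c^*w_z-V^\pm w+F,\qquad w(0,\cdot)=0.$$
For small $\delta>0$, define
$$\tilde w=\delta w\pm(\delta w)^{1+r/2},\qquad u^\pm=U^\pm-\tilde w .$$
Then $u^\pm\geq1/2$ for $z\leq-D$. The map $s\mapsto s\pm s^{1+r/2}$ is convex or concave according to the sign, and its derivative $\rho$ at $\delta w$ lies in $[1/2,2]$. Hence, for some $\bar s$ between $u^\pm$ and $U^\pm$,
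$$\pm\N u^\pm\geq\pm\N U^\pm\mp\rho\delta F\pm(V^\pm+g'(\bar s))\tilde w+\tfrac{br}4(\delta w)^{1+r/2}.$$
For $z\leq-D$, the third term is at least $-C_g(q^r+\tilde w^r)\tilde w\geq-\sigma q-2C_g\tilde w^{1+r}$. The last term absorbs $2C_g\tilde w^{1+r}$ if $\delta$ is small. Thus
\begin{equation}\label{cylineq}
\pm\N u^\pm\geq(\pm\chi'-K_1q)|\phi'(Z)|+(q'+\sigma q)\psi(Z)\mp\rho\delta F\pm(V^\pm+g'(\bar s))\tilde w\,\one_{\{z>-D\}}.
\end{equation}

\subsection{Spreading when $I_1$ is small}

\begin{Prop}\label{cylspread}
Let $d=1$. For every $u_0$ there is $\iota>0$ such that $u$ spreads whenever $I_1(X)\leq\iota$.
\end{Prop}

\begin{proof}
Since $X$ is nondecreasing,
\begin{equation}\label{hinf}
e^{-\kappa h(t)}\leq\kappa c^*\int_t^\infty e^{-\kappa h(s)}ds.
\end{equation}
Take $A_0=1$. Let $L$ be a large constant, chosen last, and assume $I_1(X)\leq e^{-2\kappa L}$. Set
$$x_b(t)=\max\{X(t)+L,-L\},\quad z_b(t)=x_b(t+1)-c^*t,\quad F=\min\{1,e^{-\beta(z-z_b)}\}\one_{\{z\leq-D-1\}}.$$
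Then $z_b\leq C-L$ and $\int_0^\infty e^{\kappa z_b}\leq Ce^{-\kappa L}$. As $\beta>\kappa$, Lemma~\ref{green} gives $\int_0^\infty w^*\leq Ce^{-\kappa L}$, where $w^*(t)=\sup_{z\geq-D}w(t,z)/\psi(z)$. Define
$$q'=-\sigma q+K_2(w^*+e^{\kappa z_b}),\qquad\chi'=-K_1q,\qquad\chi(0)=0,$$
with $K_2$ large and $q(0)>0$ small. For large $L$, the required bounds on $q$ and $\chi$ hold. Then~\eqref{cylineq} gives
$$\N u^-\leq-\tfrac12\delta F-e^{\kappa z_b}\psi(Z).$$
In $\{x\geq x_b(t)\}$ we have $g(u^-)-f\leq Ke^{-\beta L}\min\{1,e^{-\beta(z-z_b)}\}$. For large $L$, this is at most $\frac12\delta F+e^{\kappa z_b}\psi(Z)$. So $u^-$ is a subsolution of~\eqref{pb} in this region.

We turn to the boundary $x=x_b(t)$. For $t\geq1$, the source $F$ equals $1$ on $\{x\leq x_b(t)\}$ during $[t-1,t]$. Hence $w\geq\frac12e^{-\|V^-\|_\infty}$ at the boundary, and $u^-\leq1-\delta_1$ there, with $\delta_1>0$ independent of $L$. Let $T>\max\{1,1/\lambda\}$ be admissible in Lemma~\ref{feed} for the parameters $1/2$, $\delta_1$ and $c'=\lambda$.

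Suppose that $u\geq u^-$ at time $t-T$. For large $L$, the ball $B_1(x_b(t)+1)$ then lies in $\{x\geq x_b(t-T),\ z\leq-D\}$, so $u\geq1/2$ on it. Lemma~\ref{feed} gives $u(t,x_b(t))\geq1-\delta_1$. By induction and comparison, if $u\geq u^-$ in $\{x\geq x_b(t)\}$ for $t\in[0,T]$, the same holds for all $t$. In that case $u$ spreads, by~\eqref{hinf} and Lemma~\ref{crit} with $\bar x(t)=c^*t-D-1$.

Finally, for $t\in[0,T]$ and $x\geq-L$, the function $u^-$ is bounded away from $1$, and is negative outside a bounded set, uniformly in $X$. By~\eqref{gauss} and Lemma~\ref{feed}, there is $T_2=T_2(u_0)$ such that $u(T_2+\cdot,\cdot)$ satisfies the initial requirement if $X(T_2+T)$ is negative enough. This condition and $I_1(X(T_2+\cdot))\leq e^{-2\kappa L}$ both hold when $I_1(X)$ is small.
\end{proof}

\subsection{Vanishing when $I_1$ is large}

In this subsection $\omega$ is arbitrary, and the support of $u_0$ only needs to be bounded to the right. We first show that a fixed amount of exposure to the edge sets the front back by one unit.

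\begin{Lemma}\label{stage}
There is $K_3\geq1$ with the following property. If $t_0\geq T_1$,
$$u(t_0,\cdot)\leq e^{-\lambda(z-z_0)}\qquad\text{and}\qquad\int_{t_0}^{t_1}\min\{1,e^{-\kappa(h+z_0)}\}\,dt\geq K_3,$$
then $u(t_1,\cdot)\leq e^{-\lambda(z-z_0+1)}$. The first inequality alone gives $u\leq K_3e^{-\lambda(z-z_0)}$ for $t\geq t_0$.
\end{Lemma}

\begin{proof}
Translate so that $t_0=z_0=0$. By~\eqref{sandwich} there is $A_1>0$ such that $U^+\geq u(0,\cdot)$ if $\chi=A_1$ and $q=q_0$, while $U^+\leq e^{-\lambda(z+1)}$ if $\chi\leq-A_1$. Put $A_0=4A_1+2K_1q_0/\sigma$. Increase $D$ so that $|\phi'(Z)|\leq\frac\sigma{2K_1}\psi(Z)$ for $|z|\geq D$ and $|\chi|\leq A_0$.

Let $F$ be the indicator function of $\{z\leq\min(-h(t),-D-1)\}$. With $k_1$ small, let $j(t)=k_1\min_{|z|\leq D}w(t,z)$ until $\int_0^tj$ reaches $A_0$, and $j=0$ afterwards. Define
$$\chi'=K_1q-j,\quad\chi(0)=A_1,\qquad q'=-\sigma q+\frac\sigma{2K_1}j,\quad q(0)=q_0.$$
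Then $q\leq q_0$, $|\chi'|\leq\eps_0$ and
$$-A_0\leq\chi(t)\leq A_1+\frac{K_1q_0}\sigma-\frac12\int_0^tj .$$
By~\eqref{cylineq}, for small $k_1$,
$$\N u^+\geq(\delta w-Cj)\one_{\{|z|<D\}}-2\delta F\geq-2\delta F.$$
Where $F=1$, \eqref{loss} gives $g(u^+)-f\geq b_0/4\geq2\delta$. So $u^+$ is a supersolution, and $u\leq u^+\leq U^+$. By Lemma~\ref{green}, if $K_3$ is large then $\int_0^{t_1}j=A_0$, and hence $\chi(t_1)\leq-A_1$.
\end{proof}

\begin{Prop}\label{cylvan}
For every $u_0$ and $\eps>0$ there is $\iota'$ such that, if $I_1(X)>\iota'$, then $u(t,\cdot)\leq\eps e^{-\lambda(x-X(t))}$ at some time $t\geq T_1$. If $I_1(X)=+\infty$, this happens at arbitrarily large times.
\end{Prop}

\begin{proof}
Let $t_0=T_1$, and choose $z_0$, independent of $X$, with $u(t_0,\cdot)\leq e^{-\lambda(z-z_0)}$. Put $z_i=z_0-i$ and define $t_{i+1}$ by
$$\int_{t_i}^{t_{i+1}}\min\{1,e^{-\kappa(h+z_i)}\}\,dt=K_3.$$
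If there is no such time, set $t_{i+1}=+\infty$ and stop. The intervals $[t_i,t_{i+1})$ cover $[t_0,+\infty)$. On each of them Lemma~\ref{stage} gives $u\leq K_3e^{\lambda(h+z_i)}e^{-\lambda(x-X(t))}$.

If the conclusion fails, then $h+z_i\geq-C$ on these intervals, so that $\int_{t_i}^{t_{i+1}}e^{-\kappa h}\leq Ce^{\kappa z_i}$. Summing in $i$, and using~\eqref{hinf} on $[0,t_0]$, we bound $I_1(X)$ by a constant. For the last statement, start from a later time $t_0$.
\end{proof}

Theorem~\ref{th:cyl} follows from Propositions~\ref{cylspread} and~\ref{cylvan}. If $X$ is non-oscillating and $I_1(X)=+\infty$, then $X(t)-c_1t$ must be eventually nondecreasing, and Lemma~\ref{van} gives vanishing. This completes the proof of Theorem~\ref{th:regime} for $d=1$.

\begin{Rk}\label{rk:beta}
Suppose that, instead of $(3)$, $f\leq g(s)-ke^{-\beta'x}s$ for $x\geq0$ and $s\in[0,2]$, with $0<\beta'<\kappa$. In Lemma~\ref{stage}, take $F=0$ and $j=k_1\min\{1,e^{-\beta'h}\}$. The term $Cj$ is now absorbed by $g-f$, so Proposition~\ref{cylvan} holds with $\beta'$ in place of $\kappa$. All solutions then vanish if $X(t)=c^*t-\frac1{\beta'}\log t$ for large $t$, although $I_1(X)<+\infty$.
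\end{Rk}

\section{The integral test in the whole space}\label{sec:whole}

Now $d=N\geq2$. We put $n=N-1$ and $\theta=e^{-\lambda h}=t^{-N/2}\vartheta$.

Let us first describe the idea, which is not used in the proofs. For a front located at $z=\xi(t,y)$, the equation $S=0$ is the heat equation for $e^{\lambda\xi}$, as in the bistable case~\cite{RR}. The front bends back and meets the edge where $e^{\lambda\xi}$ is of order $\theta$. On large scales this acts as a free boundary on which $e^{\lambda\xi}$ vanishes with a slope of order $\theta$, as in the flame model of~\cite{CV}. The integral $I_N$ measures the mass lost through this boundary, and it is related to Petrovsky's test~\cite{Petrovsky}. We turn explicit sub and supersolutions of that problem into barriers for~\eqref{pb}.

\subsection{Profiles and the associated barriers}

Let $\tau=\log t$, $\eta=|y|^2/(4t)$ and $G=t^{-n/2}e^{-\eta}$. A dot denotes $d/d\tau$.

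\begin{Def}
A \emph{profile} is a function $Y=G\,(M(\tau)-\Lambda(\tau)Q(\eta))$, where $M,\Lambda>0$ are locally Lipschitz, $Q$ is smooth on $[0,+\infty)$ with $Q(0)=0$, and for some $m\in\R$,
\begin{equation}\label{prof}
|\dot M|+|\dot\Lambda|\leq C\Lambda,\qquad Q'\asymp e^\eta(1+\eta)^{-m},\qquad|Q''|+|Q'''|\leq CQ'.
\end{equation}
We define $H>0$ by $Q(H)=M/\Lambda$, and
$$R=2\sqrt{tH},\qquad\ell=\frac{\sqrt{tH}}{1+H},\qquad\varsigma=\Lambda t^{-N/2}\sqrt H(1+H)^{-m},\qquad\varrho=Y/\varsigma.$$
\end{Def}

Thus $Y>0$ exactly for $|y|<R$. As we shall see, $\varsigma$ is comparable to the slope of $Y$ at $|y|=R$, and $\ell$ is the length over which this slope varies. We call a constant \emph{structural} if it depends only on $N$, $f$, $g$, $m$ and the constants in~\eqref{prof}. A direct computation gives
\begin{equation}\label{heatY}
t(Y_t-\Delta Y)=G\big(\dot M-\dot\Lambda Q+\Lambda[\eta Q''+(\tfrac n2-\eta)Q']\big).
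\end{equation}
For $m>0$, we shall use the function $Q_m$ given by $Q_m(0)=0$ and
$$Q_m'(\eta)=\int_0^1s^{m-1}e^{\eta(1-s)}ds=e^\eta\eta^{-m}\int_0^\eta s^{m-1}e^{-s}ds.$$
It satisfies the conditions in~\eqref{prof}, and $\eta Q_m''+(m-\eta)Q_m'=1$.

\begin{Lemma}\label{reg}
There is a structural $A\geq1$ such that:
\begin{enumerate}[$(a)$]
\item $|\varsigma'/\varsigma|+|\ell'/\ell|\leq A\ell^{-2}$ and $|R'|\leq A/\ell$;
\item $|\partial^\kk\varrho|\leq A\ell^{-|\kk|}(\ell+\varrho)$ for $|y|\leq R$ and $1\leq|\kk|\leq3$;
\item in $\{|y|\leq R\}$, $\varrho$ is radially decreasing, and $|\nabla\varrho|\geq1/A$ where $\varrho\leq\ell/A$;
\item if $H\geq1$, then $MG\leq AY$ for $\eta\leq H/2$, and $MG\leq A(Y_++\varsigma\ell)$ for all $y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $Q\asymp\min\{1,\eta\}Q'$. Differentiating $Q(H)=M/\Lambda$ gives $|\dot H|\leq C$, and $(a)$ follows.

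Let $\bar G=G\Lambda Q'(H)\asymp\varsigma\ell\,\frac{1+H}He^{H-\eta}$. For $\eta\leq H$ we have $Y\asymp\bar G\min\{1,H-\eta\}$. As a function of $(\tau,\eta)$, its derivatives $\partial_\eta^iY$ for $i\leq3$, $\partial_\tau Y$ and $\partial_\tau\partial_\eta Y$ are $O(\bar G)$.

If $H\geq1$, then $MG\asymp\bar G\leq C(Y_++\varsigma\ell)$, which gives $(d)$. Since $|\partial^\kk\eta|\leq C\ell^{-|\kk|}$ and $1/t\leq\ell^{-2}$, we also get $|\partial^\kk Y|\leq C\ell^{-|\kk|}(Y+\varsigma\ell)$. If $H\leq1$, then $\bar G\asymp\varsigma t/\ell$ and $|\nabla\eta|\leq C\ell/t$ for $\eta\leq H$. The derivatives of $Y$ of orders $1,2,3$ are then bounded by $C\varsigma$, $C\varsigma/\ell$ and $C\varsigma/t$. In both cases $(b)$ follows, using $(a)$.

Finally, the radial derivative of $Y$ is $-\sqrt{\eta/t}\,(Y+G\Lambda Q'(\eta))$. If $\varrho\leq\ell/A$ with $A$ large, then $H-\eta\leq\frac12\min\{1,H\}$, and this derivative is at most $-k\varsigma$. This proves $(c)$.
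\end{proof}

Fix $\nu\in(0,1)$ such that $\kappa':=(2+\nu)\lambda<\kappa$. Choose smooth, positive, nondecreasing functions $P_\pm$ on $\R$ as follows:
\begin{itemize}
\item $P_+(p)=1$ for $p\leq1/2$, and $P_+(p)=p+p^{1-\nu}$ for $p\geq1$;
\item $P_-(p)=e^p$ for $p\leq0$, $P_-''>0$ everywhere, and $P_-''(p)=p^{-1-\nu}$ for $p\geq1$.
\end{itemize}
Let $B\geq1$ and $p_1\geq0$, with $p_1=0$ for the sign $+$. For $|y|\leq R$ we set
$$p=\varrho/B-p_1,\qquad P=P_\pm(p),\qquad e^{\lambda\xi}=B\varsigma P,\qquad E=B^{-2}(1+P)^{-2-\nu}.$$
For the sign $+$, we extend $P,\xi,E$ to all $y$ by taking $p=0$ for $|y|\geq R$. On a time interval starting at $t_0$, we finally define
$$q=k_2E+q_1,\qquad\chi=\pm2\int_{t_0}^t(K_1q_1+C_2\ell^{-2-\nu})\,ds,$$
where $q_1=\ell^{-2-\nu}$ for the sign $-$, and $q_1=\ell^{-2-\nu}+q_0e^{-\sigma(t-t_0)}$ for the sign $+$. Let $U^\pm$ be the corresponding functions of Lemma~\ref{FM}.

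\begin{Lemma}\label{bar}
There are structural $k_2,B_0,C_1$ such that, for $B\geq B_0$ and $p_1\geq0$, one can choose $C_2$ and $\ell_0$ with the following property. Suppose that $\ell\geq\ell_0$ and that $\pm(Y_t-\Delta Y)\geq0$ for $|y|<R$. Then
$$\N U^-\leq-\sigma q\psi(Z),\qquad\text{respectively}\qquad\N U^+\geq\sigma q\psi(Z)-C_1B^{-2}|\phi'(\alpha Z)|\one_{\{p\leq1\}}.$$
\end{Lemma}

\begin{proof}
Here $C$ and $k$ are structural. Take $\ell_0\geq B(1+p_1)$. Since $1+P\asymp1+p_+$, we have $\varrho\leq\ell+CB(1+P)$. For $1\leq i\leq3$, the $i$-th derivatives of $\log P_\pm$ and $\log(1+P_\pm)$ are $O((1+P_\pm)^{-i})$. Lemma~\ref{reg} and the chain rule give, for $1\leq|\kk|\leq3$,
$$|\partial^\kk\xi|+\frac{|\partial^\kk E|}E\leq\eps^{|\kk|},\qquad\eps:=C\Big(\frac1{B(1+P)}+\frac1\ell\Big).$$
Next,
\begin{equation}\label{Sform}
\lambda S=\frac{P'}{B\varsigma P}(Y_t-\Delta Y)+\frac{\varsigma'}\varsigma\Big(1-(p+p_1)\frac{P'}P\Big)-\frac{P''}P\frac{|\nabla\varrho|^2}{B^2}.
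\end{equation}
Leave aside the exceptional zone, where the sign is $+$ and $p\leq1$. The first and third terms have the sign $\pm$, and $\mp P''/P\geq k(1+P)^{-2-\nu}$. The second term is bounded by
$$C(1+p_1)\ell^{-2}(1+P)^{-\nu}=C(1+p_1)\big(B(1+P)/\ell\big)^2E.$$
If $(1+p_1)B(1+P)/\ell$ is below a small structural constant, then $\varrho\leq\ell/A$. By Lemma~\ref{reg}$(c)$, the third term is then at least $kE$ in absolute value, and it dominates the second. Otherwise, both $E$ and the second term are at most $\ell^{-2-\nu}$ times a constant depending on $B$ and $p_1$. In both cases, for suitable $k_2$ and $C_2$,
$$\pm S\geq K_1k_2E-C_2\ell^{-2-\nu},\qquad\text{whence}\qquad\pm(S+\alpha\chi')\geq K_1q.$$
In the exceptional zone $|S|+E\leq CB^{-2}$, so the last inequality holds up to an error $C_1B^{-2}$.

Finally, $\eps\leq C/B$ and $\eps^4\leq C(B^{-2}E+B^{-1}\ell^{-2-\nu})$. The assumptions of Lemma~\ref{FM}, and the inequality $q_t\geq-\sigma q$, therefore hold when $B_0$ and then $\ell_0$ are large. We conclude by~\eqref{eq:FM}.
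\end{proof}

\subsection{Spreading when $I_N$ is finite}

\begin{Prop}\label{wspread}
There are $k_3\in(0,1/e)$ and $\tau_*$ with the following property. Let $\tau_0\geq\tau_*$, and let $\Lambda:[\tau_0,+\infty)\to(0,k_3]$ be locally Lipschitz with
\begin{equation}\label{Lam}
\int_{\tau_0}^\infty\Lambda\,d\tau\leq\frac14,\qquad|\dot\Lambda|\leq\frac{k_3\Lambda}{|\log\Lambda|},\qquad\Lambda(\tau_0)\geq e^{-\tau_0}.
\end{equation}
Then there is $\iota>0$, depending on $u_0$ and $\tau_0$ but not on $\Lambda$ or $X$, such that $u$ spreads whenever $\vartheta\leq\iota\Lambda|\log\Lambda|^{(1-n)/2}$ for $t\geq t_0:=e^{\tau_0}$.
\end{Prop}

\begin{proof}
Take $Q=Q_{n/2}+Q_{n/2+1}$, $m=n/2$ and $M=1-2\int_{\tau_0}^\tau\Lambda\in[1/2,1]$. Then
$$H\asymp|\log\Lambda|\leq\tau,\qquad\varsigma\asymp t^{-N/2}\Lambda|\log\Lambda|^{(1-n)/2},\qquad\ell^2\geq kt/\log t.$$
In particular $\theta\leq C\iota\varsigma$. By~\eqref{heatY}, $t(Y_t-\Delta Y)=-G(\dot\Lambda Q+\Lambda Q_{n/2+1}')$. Since $Q\leq C(1+\eta)Q_{n/2+1}'$, this is nonpositive for $\eta\leq H$ if $k_3$ is small. By increasing $\tau_*$, we can make $\inf\ell$ as large as we wish and $\int_{t_0}^\infty\ell^{-2-\nu}\leq1$. Then $\chi$ is bounded.

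Let $\xi_*(t)$ be the value of $\xi$ at $|y|=R$, and set
$$z_b=\xi_*+\chi-D_1,\qquad w=\delta e^{-\kappa'(z-z_b)},\qquad\underline u=U^--w\quad\text{in }\mathcal D=\{|y|<R(t),\ z>z_b(t)\}.$$
The constants are chosen in the order $\delta$, $B$, $D_1$, $T$ (introduced below), $p_1$, $\tau_*$, $\iota$. Note that $|z_b'|+|R'|$ is small when $\tau_*$ is large, and that $\inf(z_b+h)\to+\infty$ as $\iota\to0$.

\begin{claim}
The function $\underline u$ is a subsolution of~\eqref{pb} in $\mathcal D$.
\end{claim}

By Lemma~\ref{bar} and Hypothesis $(3)$, for some $\bar s$ between $\underline u$ and $U^-$,
$$\N\underline u+g(\underline u)-f\leq-\sigma q\psi(Z)+\Big[\kappa'^2-c^*\kappa'+g'(\bar s)-\kappa'z_b'+K\delta^{-1}e^{-\beta(z_b+h)}\Big]w.$$
We have $\kappa'^2-c^*\kappa'<b$. So there is a structural $D$ such that the bracket is negative for $Z\leq-D$, provided $\delta$ and $\iota$ are small and $B$ and $\tau_*$ are large. For $Z\geq-D$ the bracket is bounded. There, since $Pe^{p_1}\geq\max\{1,P\}$,
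$$w=\delta e^{-\kappa'(Z+D_1)}(Pe^{p_1})^{-2-\nu}\leq Ce^{-\kappa'D_1}B^2E\,\psi(Z).$$
The claim follows by taking $D_1=D_1(B)$ large.

\begin{claim}
For suitable $T$ and $p_1$, if $u\geq\underline u$ in $\mathcal D$ at time $t-T\geq t_0$, then $u\geq\underline u$ on the boundary of $\mathcal D$ at time $t$.
\end{claim}

On $\{z=z_b\}$ we have $\underline u\leq1-\delta$. On $\{|y|=R\}$ we have $q\geq kB^{-2}$, and we recall that $\phi(\alpha Z)/\psi(Z)\to0$ as $Z\to+\infty$. Hence there are $\delta_1,D_2>0$, depending on $B$ but not on $p_1$, such that on the boundary $\underline u\leq1-\delta_1$, and $\underline u<0$ if $z>z_b+D_2$. It suffices to show that $u(t,z,y)\geq1-\delta_1$ when $|y|\leq R(t)$ and $0\leq z-z_b(t)\leq D_2$.

Let $\varpi=1/(\lambda AB)$; we may assume $\varpi\leq1$. By Lemma~\ref{reg}$(c)$, $\varrho\geq\min\{R-|y|,\ell\}/A$. As $P_-(p)=e^p$ for $p\leq0$, we get, when $\ell\geq ABp_1$,
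\begin{equation}\label{wedge}
\xi-\xi_*\geq\min\{\varpi(R-|y|),\,p_1/\lambda\}.
\end{equation}
Put $l=\varpi c^*T/2$ and $p_1=\lambda\varpi l$. For large $\tau_*$ we have $R>l$, and both $R$ and $z_b$ vary by at most $1$ during $[t-T,t]$. Choose $y_0$ with $|y_0-y|\leq l$ and $|y_0|\leq R(t)-l$, and let $z_0=z_b(t)+\varpi l/2$.

For large $T$, the unit ball centred at $(z_0,y_0)$ lies in $\mathcal D$ at time $t-T$. By~\eqref{wedge}, $Z\leq4-\varpi l/2$ on this ball, so $u\geq\underline u\geq1/2$ there. In the fixed frame, the distance from its centre to the point $(z,y)$ at time $t$ is at most
$$c^*T\sqrt{(1-\varpi^2/4)^2+\varpi^2/4}+D_2.$$
The square root is less than $1$. So for large $T$ this distance is less than $c'T$, for some $c'=c'(B)<c^*$. The centre is ahead of $X(t)$ by at least $z_b(t)+h(t)-c^*T$, which is large when $\iota$ is small. Lemma~\ref{feed} proves the claim.\medskip

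By induction, if $u\geq\underline u$ in $\mathcal D$ for $t\in[t_0,t_0+T]$, the same holds for all $t\geq t_0$. Since $\varrho(t,0)\geq\ell/A\to+\infty$, we have $\xi(t,0)-\xi_*(t)\to+\infty$. Lemma~\ref{crit}, with $\bar x(t)=c^*t+\xi(t,0)+\chi(t)-C$, then shows that $u$ spreads.

For $t\in[t_0,t_0+T]$, the function $\underline u$ is bounded away from $1$ and is negative outside a bounded subset of $\mathcal D$, with bounds depending only on $\tau_0$. As in Proposition~\ref{cylspread}, the initial requirement therefore holds for $u(T_2+\cdot,\cdot)$, where $T_2=T_2(u_0,\tau_0)$, if $\iota$ is small. Since $|\varsigma'/\varsigma|\leq1$, this time shift only changes the constant in $\theta\leq C\iota\varsigma$.
\end{proof}

Now let $X$ be non-oscillating with $I_N(X)<+\infty$. Then $\vartheta$ eventually decreases to $0$. Thus $\Lambda_0=\vartheta|\log\vartheta|^{(n-1)/2}$ is a nonincreasing integrable function of $\tau$ on some half-line $[\tau_1,+\infty)$, $\tau_1>0$. Set
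$$\Lambda(\tau)=\tau^{-2}\Big(1+\int_{\tau_1}^\tau s\Lambda_0(s)\,ds\Big).$$
This function is integrable by Fubini's theorem, and tends to $0$. For $\tau\geq2\tau_1$ it satisfies $\Lambda\geq\max\{\tau^{-2},\Lambda_0/4\}$ and $|\dot\Lambda|\leq2\Lambda/\tau$. So~\eqref{Lam} holds for large $\tau_0$, and $\vartheta\leq C\Lambda|\log\Lambda|^{(1-n)/2}$. Replacing $X$ by $X-L$ multiplies $\vartheta$ by $e^{-\lambda L}$. Hence far translates of any datum spread.

\subsection{Vanishing when $I_N$ is infinite}

\begin{Prop}\label{wvan}
There are structural $\ell_0,k_4,C_4$ with the following property. Let $Y$ be a profile on $[t_0,t_1]$ such that $Y_t\geq\Delta Y$ for $|y|<R$, and
\begin{equation}\label{cond}
\ell\geq\ell_0,\qquad\int_{t_0}^{t_1}\ell^{-2-\nu}dt\leq1,\qquad\varsigma\leq k_4\theta.
\end{equation}
If $u\leq\min\{1+q_0/2,\,k_4(Y_++\varsigma)e^{-\lambda z}\}$ at time $t_0$, then $u\leq C_4(Y_++\varsigma)e^{-\lambda z}$ at time $t_1$.
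\end{Prop}

\begin{proof}
We show that $U^+$ is a supersolution. By Lemma~\ref{bar}, only the zone $p\leq1$ needs attention. There $q\geq kB^{-2}$, so $\N U^+\geq0$ for $|Z|\geq D$, with $D$ independent of $B$. For $|Z|\leq D$,
$$z+h\leq D+\chi+\lambda^{-1}\log(2B\varsigma/\theta)\leq0$$
if $k_4$ is small, because $\chi$ is bounded. Then~\eqref{loss} gives $g(U^+)-f\geq b_0\phi(D)/2$, which exceeds $C_1B^{-2}\|\phi'\|_\infty$ for large $B$. We fix such a $B$, and then $\ell_0$ and $k_4$. Since $e^{\lambda\xi}\asymp Y_++\varsigma$, the result follows from~\eqref{sandwich} and comparison.
\end{proof}

Let $X$ be non-oscillating with $I_N(X)=+\infty$. Then $X(t)-c_1t$ and $t\vartheta(t)$ are eventually nondecreasing, since otherwise $I_N$ would converge. If $\vartheta$ is eventually nondecreasing, we replace it by a positive constant below it. This is allowed because only a lower bound on $\theta$ will be used. After increasing $T_1$, we may thus assume that for $t\geq T_1$ the function $X(t)-c_1t$ is nondecreasing and $-\vartheta\leq\dot\vartheta\leq0$.

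Put $n'=(n-1)/2$. Take $Q=Q_{n/2}$, a small $k_5\leq1$ and a large $t_0$, and solve
$$\dot M=-\Lambda,\qquad\Lambda=k_5\vartheta(\log v)^{n'},\qquad v=e^n+M/\vartheta,\qquad M|_{t=t_0}=t_0^N.$$
The expression $\Lambda$ is nondecreasing in both $M$ and $\vartheta$, and differentiation gives $-C\Lambda\leq\dot\Lambda\leq0$, with $C$ independent of $k_5$ and $t_0$. So $Y$ is a profile as long as $M>0$, and $t(Y_t-\Delta Y)=-G\dot\Lambda Q\geq0$.

We have $\log(e+1/\vartheta)\leq2\log v\,\log(e+1/M)$, and hence
$$-\dot M\,[\log(e+1/M)]^{n'}\geq2^{-n'}k_5\,\vartheta\,[\log(e+1/\vartheta)]^{n'}.$$
While $M>0$, the integral of the left-hand side stays bounded. The integral of the right-hand side diverges. So $M$ reaches $0$ at a finite time $t_2$. As $\Lambda\leq C(\log t_0)^{n'}$, we have $t_2\geq2t_0$ for large $t_0$. Let $t_1=t_2-t_2^{1/4}$.

We check~\eqref{cond}. From $Ce^H\geq M/\Lambda\geq(v-e^n)(\log v)^{-n'}$ we get $\log v\leq C(1+H)$. Thus
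$$\varsigma\leq k_5\theta(\log v)^{n'}(1+H)^{-n'}\leq Ck_5\theta\leq k_4\theta,$$
which fixes $k_5$. Next, $\Lambda\geq k/t$ gives $H\leq C\log t$, while $|\dot\Lambda|\leq C\Lambda$ gives $M/\Lambda\geq k\min\{1,\log(t_2/t)\}$. Therefore
\begin{equation}\label{ell}
\ell^2\geq k\min\{t/\log t,\ t_2-t\},
\end{equation}
and the other two conditions hold for large $t_0$.

We apply Proposition~\ref{wvan} to $u(t-t_0+T_1,z,y)$. Its edge is no further back in the moving frame, since $t^{-N/2}\vartheta$ is nonincreasing. By~\eqref{gauss}, $u(T_1,\cdot)\leq Ce^{-|y|^2/(8T_1)}e^{-\lambda z}$. By Lemma~\ref{reg}$(d)$ and $\ell\leq\sqrt t$, we have $Y_++\varsigma\geq kt_0^{N/2}e^{-|y|^2/(4t_0)}$ at time $t_0$. So the initial inequality holds for large $t_0$.

At time $t_1$ we have $M/\Lambda\leq Ct_1^{-3/4}$. Hence $H\leq Ct_1^{-3/4}$ and $\Lambda\leq C\vartheta$, so that $Y_++\varsigma\leq Ct_1^{-1/4}\theta$. We conclude that $u\leq Ct_1^{-1/4}e^{-\lambda(x-X(t))}$ at time $t=t_1-t_0+T_1$. For large $t_0$, Lemma~\ref{van} shows that $u$ vanishes. The proof of Theorem~\ref{th:regime} is complete.\qed

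\section{The threshold for a constant speed}\label{sec:speed}

We prove Theorem~\ref{th:speed}. After translation, the datum is $u_0$ and $h(t)=L+\eps t$, where $\eps=c^*-c$.

If $d=1$, then $I_1=e^{-\kappa L}/(\kappa\eps)$ for $\eps>0$, and $I_1=+\infty$ otherwise. The result follows from Propositions~\ref{cylspread} and~\ref{cylvan} and Lemma~\ref{van}. From now on $d=N\geq2$.

\subsection{Spreading below the threshold}

Let $\eps>0$ and $\tau_\eps=-\log\eps$. Then
$$\vartheta=(\eps e^{\kappa_NL})^{-N/2}(\eps t)^{N/2}e^{-\lambda\eps t}\leq C(\eps e^{\kappa_NL})^{-N/2}e^{-|\tau-\tau_\eps|}.$$
Take
$$\Lambda(\tau)=\exp\Big(-\sqrt{A_2^2+k_3\operatorname{dist}(\tau,\{\tau_0,\tau_\eps\})}\Big),\qquad\tau_0=\max\{\tau_*,A_2\}.$$
For a large $A_2$ independent of $\eps$, this function is at most $k_3$ and satisfies~\eqref{Lam}. Moreover $\Lambda|\log\Lambda|^{(1-n)/2}\geq ke^{-|\tau-\tau_\eps|}$. By Proposition~\ref{wspread}, $u$ spreads when $\eps e^{\kappa_NL}$ exceeds a constant.

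\subsection{Vanishing above the threshold}

We first need an upper bound which is uniform in $X$. It comes from a spherical front with the usual curvature delay, as in~\cite{Uchiyama}. In Lemma~\ref{FM}, take $\xi=0$ and, for $t\geq T_2$ large,
$$q=t^{-3/2}+q_0e^{-\sigma(t-T_2)},\qquad\chi=-\frac n{c^*}\log t+K_1\int_{T_2}^tq\leq0.$$
The radially decreasing function $\bar u=U^+(t,|\x|-c^*t)$ satisfies
$$\bar u_t-\Delta\bar u-g(\bar u)\geq\Big(\frac n{|\x|}-\frac n{c^*t}\Big)|\phi'(Z)|+\sigma q\psi(Z)\geq-Ct^{-2}Z_+|\phi'(Z)|+\sigma q\psi(Z)\geq0.$$
It is Lipschitz at the origin and $N\geq2$, so it is a weak supersolution in $\R^N$. For large $T_2$ we have $u(T_1,\cdot)\leq\bar u(T_2,\cdot)$. Hence $u\leq Ct^{-n/2}e^{-\lambda(|\x|-c^*t)}$ for $t\geq T_1$. We use this bound and $|\x|-x\geq|y|^2/(2|\x|)$ when $|\x|\leq Ct$, and~\eqref{gauss} otherwise. This gives
\begin{equation}\label{free}
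u\leq Ce^{-\lambda z}\big(t^{-n/2}e^{-k|y|^2/t}+e^{-t}\big),\qquad t\geq T_1.
\end{equation}

Let $\theta_0=e^{-\lambda(L+1)}$. With $M_0$ and $t_2$ to be chosen, consider the profile given by $m=-1$ and
$$Q=e^\eta\Big(\eta+\frac n2\Big)-\frac n2,\qquad\Lambda=\frac2nM_0\Big(\frac t{t_2}\Big)^{n/2+1},\qquad M=M_0-\frac n2\Lambda.$$
Then $M_0G-Y$ is a constant multiple of $|y|^2+2nt$, so $Y_t=\Delta Y$. Moreover $H\asymp\log(t_2/t)$, and
$$\varsigma=\frac2nM_0t_2^{-N/2}\Big(\frac t{t_2}\Big)^{1/2}\sqrt H(1+H)\leq CM_0t_2^{-N/2}.$$
Choose $t_2=C(M_0/\theta_0)^{2/N}$, with $C$ so large that $\varsigma\leq k_4\theta_0$. Put $t_0=\sqrt{t_2}$ and $t_1=t_2-t_2^{1/4}$. Estimate~\eqref{ell} holds on $[t_0,t_1]$. If $\eps\leq1/t_2$, then $\theta\geq\theta_0$ on $[0,t_2]$, and~\eqref{cond} holds for large $L$.

At time $t_0$ we have $H\asymp\log t_0$, $\varsigma\geq kM_0t_0^{-N-1}$, and $Y\geq kM_0G$ for $\eta\leq H/2$. Apply~\eqref{free} at time $k_6t_0$, for a small fixed $k_6$, and treat separately the cases $\eta\leq H/2$ and $\eta\geq H/2$. We find
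$$u(k_6t_0,z,y)\leq CM_0^{-1}(Y_++\varsigma)(t_0,y)\,e^{-\lambda z},$$
with $C$ independent of $M_0$ and $L$. We fix $M_0$ so that $CM_0^{-1}\leq k_4$.

At time $t_1$ we have $Y_++\varsigma\leq Ct_2^{-1/4}\theta_0$. Proposition~\ref{wvan}, applied after a time shift in the moving frame, gives $u\leq Ct_2^{-1/4}e^{-\lambda(x-X(t))}$ at time $t=t_1-t_0+k_6t_0$. For large $L$ we have $c\geq c_1$, and Lemma~\ref{van} shows that $u$ vanishes. Since $t_2\asymp e^{c^*L/N}$, Theorem~\ref{th:speed} is proved.\qed

\appendix
\section{A linear estimate}\label{A}

The following lemma, used in Section~\ref{sec:cyl}, measures the cumulative effect on the front of a source placed behind it.

\begin{Lemma}\label{green}
Let $D\geq1$, and let $V\in L^\infty(\R)$ satisfy $V\geq b/2$, with $V-b$ decaying exponentially at $-\infty$. Let $0\leq F(t,z)\leq1$ vanish for $z>-D-1$, and let $w$ be the bounded solution of
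$$w_t=w_{zz}+c^*w_z-Vw+F,\qquad w(0,\cdot)=0.$$
Set $\mathcal F(t)=\int_0^t\int_\R e^{\kappa z}F\,dz\,ds$. Then $0\leq w\leq2/b$ and, with constants independent of $F$,
$$\int_0^\infty\sup_{z\geq-D}\frac{w(s,z)}{\psi(z)}\,ds\leq C\mathcal F(\infty),\qquad\int_0^t\min_{|z|\leq D}w(s,z)\,ds\geq k\mathcal F(t)-C.$$
\end{Lemma}

\begin{proof}
The bounds on $w$ follow from the maximum principle. The function $\bar w(t,z)=\int_0^tw(s,z)\,ds$ is bounded in $z$ and solves
$$-\bar w_{zz}-c^*\bar w_z+V\bar w=\int_0^tF\,ds-w(t,\cdot).$$
Let $\mathcal G$ be the Green function of this operator, so that $\int\mathcal G(0,z)\,dz\leq2/b$. For $z\leq0$, $\mathcal G(0,z)$ is a positive multiple of $e^{c^*z}\varphi(z)$, where $\varphi>0$ is the solution of the homogeneous equation which decays at $-\infty$. Since $\varphi\asymp e^{\mu z}$ for $z\leq0$, we have $\mathcal G(0,z)\asymp e^{\kappa z}$. Therefore
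$$k\mathcal F(t)-C\leq\bar w(t,0)\leq C\mathcal F(t).$$
The maximum principle also gives $\bar w(t,z)\leq\bar w(t,0)e^{-c^*z}$ for $z\geq0$.

Extend $w$ by $0$ to negative times. In $\{z>-D-1\}$, the parabolic Harnack inequality gives
$$\max_{|z|\leq D}w(s,z)\leq C\min_{|z|\leq D}w(s+1,z),\qquad\max_{i\leq z\leq i+1}w(s,z)\leq Cw(s+1,i)\quad(i\geq0).$$
Integrating the first inequality in $s$ proves the lower bound, and the upper bound on $[-D,D]$. For the rest, integrate the second inequality, multiply by $e^{\lambda i}$, and sum over the integers $i\geq0$. The series converges because $\lambda<c^*$.
\end{proof}

\end{document}
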